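# Tight nonparametric bounds for imperfect randomized experiments with general outcomes

Claude

*Autonomous unpublished manuscript*

## Abstract

Gabriel, Sjölander and Sachs bounded the causal risk difference for a binary outcome in eight settings with nonignorable missingness, five of which also have noncompliance. In two of these settings their bounds are not tight. We derive tight bounds in all eight settings for any bounded outcome, whether binary, ordinal or continuous. We cover the intervention effect and the assignment effect, with and without defiers. When missingness is confounded the bounds have closed form and extend to the whole distribution functions of the potential outcomes. When it is unconfounded they follow from a linear moment problem with one scalar multiplier. We also narrow an earlier bound for the assignment effect that was reported as tight, and give extensions to several treatment levels and to several ordered arms.

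## 1 Introduction

Randomization identifies the effect of an intervention if subjects take what they are assigned and their outcomes are recorded. Many trials fail on both counts. The data then determine only a range of values for the effect, and this range depends on why the outcomes are missing.

Gabriel, Sjölander and Sachs (2020), hereafter GSS, studied this problem for a binary outcome under eight causal diagrams. In six diagrams they obtained tight bounds for the intervention effect by symbolic linear programming. In the other two, where missingness depends on the outcome alone, they gave bounds that are valid but not tight.

Explicit bounds for richer outcomes have mostly required complete data. Kitagawa (2021) extended the bounds of Balke and Pearl (1997) to continuous outcomes. Song et al. (2024) characterized the categorical instrumental variable model by linear inequalities. Boushehrian et al. (2026) listed the linear terms of the tight bound for an outcome with $n$ levels, of which there are $5\cdot4^{n-1}-2^{n+2}+4$. With missing data, general algorithms can treat one discrete problem at a time, symbolically when it is linear (Sachs et al., 2023) and numerically otherwise (Duarte et al., 2024). They do not give a formula that holds for every outcome space.

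We give such formulas for all eight diagrams of GSS. This removes the restriction to binary outcomes and replaces each of their nontight bounds by a tight one. It also shows that their bound for the assignment effect in one further diagram can be narrowed, in an extreme case from $[0,1]$ to a point. We then allow any finite number of treatment levels and, under no defiers, any number of arms.

Section 2 gives the notation, settings and previous bounds, and Section 3 describes the methods. Section 4 states the bounds, Section 5 compares them with earlier ones, and Section 6 gives an example. Section 7 discusses limitations. All proofs are in the supplementary materials that follow the references.

## 2 Preliminaries

### 2.1 Notation

Let $R\in\{0,1\}$ be the assigned arm and $X\in\{0,1\}$ the treatment taken. The outcome $Y$ lies in a known closed set $\mathcal Y\subseteq[0,1]$ containing 0 and 1; other bounded scales can be rescaled to this form. The pair $(X,Y)$ is recorded when $O=1$ and missing when $O=0$.

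Write $X(r)$ and $O(r)$ for the values under assignment $r$, $Y(x)$ for the outcome under treatment $x$, and $Y^r=Y(X(r))$. The intervention effect and the assignment effect are
$$\theta=E\{Y(1)-Y(0)\},\qquad \tau=E\{Y^1-Y^0\}.$$

Put $\bar x=1-x$, $\bar r=1-r$ and $a^+=\max(a,0)$. For a measure $\mu$, let $|\mu|$ be its total mass and $f\mu$ the measure with density $f$ with respect to $\mu$. The data determine
$$P_{xr}(B)=p\{X=x,Y\in B,O=1\mid R=r\},\qquad P_{\cdot r}=\sum_xP_{xr},\qquad m_r=1-|P_{\cdot r}|.$$
Taking pointwise maxima and minima of densities, define
$$V_x=P_{x0}\vee P_{x1},\qquad \Lambda_x=P_{x0}\wedge P_{x1},\qquad D_{xr}=P_{xr}-\Lambda_x .$$
Then $V_x+\Lambda_x=P_{x0}+P_{x1}$ and $V_x=P_{xr}+D_{x\bar r}$.

Define the scores $s_1(y)=y$ and $s_0(y)=1-y$, so that
$$\theta+1=\sum_xE\,s_x(Y(x)),\qquad \tau+1=\sum_rE\,s_r(Y^r).$$
The score $s_x$ vanishes only at $y=\bar x$. The gaps at the two ends of the scale are
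$$g_x=\inf\{s_x(y):y\in\mathcal Y,\ y\ne\bar x\}.$$
They equal 1 for a binary outcome, $1/(n-1)$ for $n$ equally spaced levels, and 0 for $\mathcal Y=[0,1]$.

### 2.2 Settings

Let $U$ be an arbitrary unmeasured variable independent of $R$, with $X=f_X(R,U)$ and $Y=f_Y(X,U)$. We label the settings by the figure numbers of GSS. Perfect compliance means $X=R$.

| Missingness mechanism | Noncompliance | Perfect compliance |
|---|---|---|
| $p\{O=1\mid R,X,Y,U\}=\pi(Y)>0$ | 2a | 1a |
| $O=f_O(Y,U)$ | 2b | 1b |
| $O=f_O(X,Y,U)$ | 2c | 1c |
| $O=f_O(R,Y,U)$ | 2d | |
| $O=f_O(R,X,Y,U)$ | 2e | |

Positivity of $\pi$ is also assumed in the derivation of GSS for 1a. The *no defiers* assumption is $X(0)\le X(1)$.

A model is *compatible* if it belongs to the setting and reproduces the measures $P_{xr}$. We assume throughout that a compatible model exists. A lower bound is *valid* if it holds in every compatible model, and *tight* if it is the infimum over these models.

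We state only lower bounds. To get the upper bounds, apply them to $1-Y$ and change the sign. Every value strictly between the two bounds occurs, because compatible populations can be mixed. In 1a and 2a one mixes the populations before missingness and averages the functions $1/\pi$.

### 2.3 Previous bounds

Our numbering of the results of GSS follows their arXiv version. For binary $Y$, their Results 2–4, 6 and 7, together with Gabriel, Sachs and Sjölander (2022), give tight bounds for $\theta$ in 1b, 1c and 2b–2e. Their Results 1, 5 and 8 give valid bounds in 1a and 2a. Their Result 9 concerns $\tau$ in 2b–2e.

Worst case imputation (Horowitz and Manski, 2000) gives $\tau\ge N$ in every setting, where
$$N=\sum_r\int s_r\,dP_{\cdot r}-1 .$$

For complete data and a binary treatment, Kitagawa (2021) expressed the tight bounds for $\theta$ through the envelopes $V_x$ and a trimmed part of the overlaps $\Lambda_x$. We borrow both devices, and our bound for $\theta$ reduces to his when nothing is missing. Gabriel, Sachs and Sjölander (2024) give complete-data bounds for a three-level treatment and a binary outcome.

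When missingness depends on the outcome alone, $R$ is a shadow variable. Point identification under a rank condition is then well known (Chen, Geng and Zhou, 2009; Imai, 2009; D'Haultfœuille, 2010). Without that condition, Chen, Simchi-Levi and Xiong (2026) bound the mean of a discrete outcome by a linear program in $1/\pi$. We use the same change of variable. For finite $\mathcal Y$, our treatment of 1a is essentially theirs; the additional problem in 2a is the confounding of $X$ and $Y$.

## 3 Methods

### 3.1 Coupling the arms

Each subject has a potential record $W_r$ in arm $r$. It is $(X(r),Y^r)$ if $O(r)=1$, and "missing" otherwise. The data fix the distributions of $W_0$ and $W_1$, and a causal model couples them. Song et al. (2024) also argue by coupling, between the potential outcomes and the record in each arm.

Call $Y(x)$ *revealed* for a subject if at least one of the potential records shows treatment $x$. An unrevealed $Y(x)$ can usually be given score zero. The exception is in 2b: a subject observed in exactly one arm must have different outcomes in the two arms, which can force a score of at least $g_x$. We find the coupling with the smallest total score explicitly.

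### 3.2 Reweighting

In 1a and 2a, put $w=1/\pi$. The complete-data measures are $wP_{xr}$. The weight is the same in both arms, so their envelopes and overlaps are $wV_x$ and $w\Lambda_x$, which are linear in $w$. The complete-data bound is therefore convex in $w$. A minimax argument removes the remaining nonlinearity using one scalar multiplier.

## 4 Novel bounds

### 4.1 Bounds for $\theta$ under confounded missingness

For $x\in\{0,1\}$ and $0\le t<1$, let
$$
\begin{aligned}
a_x(t)&=V_x\{s_x>t\},\\
b_x(t)&=P_{x0}\{s_x>t\}+P_{x1}\{s_x>t\}+|V_{\bar x}|-1,\\
c_x&=\max_r\big[P_{xr}\{s_x>0\}+P_{\bar xr}\{\bar x\}-P_{\cdot\bar r}\{\bar x\}\big],\\
d_x&=\big(D_{\bar x\bar x}\{\bar x\}-|D_{xx}|\big)^+ .
\end{aligned}
$$
Define $H_x(t)$ by the following table.

| Setting | $H_x(t)$ |
|---|---|
| 2c–2e | $\max\{a_x(t),\,b_x(t)\}$ |
| 2b | $\max\{a_x(t),\,b_x(t),\,c_x1(t<g_x)\}$ |
| 1c, or 2c–2e with no defiers | $a_x(t)$ |
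| 1b, or 2b with no defiers | $a_x(t)+d_x1(t<g_x)$ |

**Result 1:**
In each setting of the table, every compatible model satisfies
$$p\{s_x(Y(x))>t\}\ge H_x(t),\qquad x\in\{0,1\},\quad 0\le t<1. \tag{1}$$
A single compatible model gives equality for both $x$ and all $t$, with one qualification. If $g_x=0$ in 1b or 2b, then equality for that $x$ is obtained on $t\ge\varepsilon$, for any chosen $\varepsilon>0$. In all cases
$$\theta\ge\int_0^1\{H_0(t)+H_1(t)\}\,dt-1 \tag{2}$$
is valid and tight.

Thus the same model makes $Y(1)$ stochastically smallest and $Y(0)$ stochastically largest. In particular, $\int H_1/(1-\int H_0)$ is the tight lower bound for $EY(1)/EY(0)$ when its denominator is positive.

### 4.2 Bounds under unconfounded missingness

Let $\mathcal W$ be the set of measurable $w:\mathcal Y\to[1,\infty)$ with
$$\int w\,dP_{\cdot r}=1\ \text{ for all } r,\qquad \int w\,dV_x\le1\ \text{ for all } x. \tag{3}$$
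Define
$$\mathcal E(\mu)=\inf_{w\in\mathcal W}\int w\,d\mu,\qquad \mu_{x,t}=s_0V_0+s_1V_1+tV_{\bar x}+\min(t,s_x)\Lambda_x .$$

**Result 2:**
The following bounds are valid and tight. In 2a,
$$\theta\ge\max_x\sup_{0\le t\le1}\{\mathcal E(\mu_{x,t})-t\}-1. \tag{4}$$
In 1a, and in 2a with no defiers,
$$\theta\ge\mathcal E(s_0V_0+s_1V_1)-1. \tag{5}$$
In all three cases,
$$\tau\ge\mathcal E(s_0P_{\cdot0}+s_1P_{\cdot1})-1. \tag{6}$$

If $\mathcal Y$ is finite, let
$$\mathcal E^\circ(\mu)=|\mu|+\min\big[\alpha\,\mu\{y\}+\alpha'\mu\{y'\}\big].$$
The minimum is over outcome values $y,y'$ observed with positive probability, and over $\alpha,\alpha'\ge0$ that solve
$$\alpha P_{\cdot r}\{y\}+\alpha'P_{\cdot r}\{y'\}=m_r,\qquad r=0,1.$$
Then $\mathcal E^\circ$ may replace $\mathcal E$ in (4), provided $t$ ranges over $[0,\infty)$. Under no defiers or perfect compliance, $\mathcal E=\mathcal E^\circ$.

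### 4.3 Bounds for $\tau$ under confounded missingness

Under perfect compliance $\tau=\theta$. For the other settings, let
$$e_r=\max\Big\{0,\ \ P_{\cdot\bar r}\{\bar r\}-|P_{\cdot r}|,\ \ \max_x\big[P_{x\bar r}\{\bar r\}-P_{xr}\{\bar r\}-|P_{\bar xr}|\big]\Big\}.$$

**Result 3:**
The following lower bounds for $\tau$ are valid and tight.

| Setting | Defiers allowed | No defiers |
|---|---|---|
| 2b | $N+g_0e_0+g_1e_1$ | $N+g_0d_0+g_1d_1$ |
| 2c | $N$ | $N$ |
| 2d, 2e | $N$ | $N+\sum_r\int s_r\,dD_{r\bar r}$ |

### 4.4 Bounds with more treatments or more arms

First let $X$ take values in a finite set $\mathcal X\supseteq\{0,1\}$, as happens with partial compliance. For the next result only, let each $s_x$ be any bounded measurable function on $\mathcal Y$ with minimum 0, and put $\psi=\sum_xE\,s_x(Y(x))$. Up to a known constant, this includes every linear contrast of the means. The earlier $s_0$ and $s_1$, with all other scores zero, give $\psi=\theta+1$.

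**Result 4:**
In 2c–2e with two arms and finite $\mathcal X$, the bound
$$\psi\ge\sum_x\int s_x\,dV_x+\sum_x\int_0^\infty\Big(|V_x|+\sum_{z\ne x}\Lambda_z\{s_z>t\}-1\Big)^+dt \tag{7}$$
is valid and tight. If $\mathcal X$ has at least three elements and $\psi=\theta+1$, it is also tight in 2b.

Now return to binary $X$, and let $R\in\{0,\dots,K\}$. No defiers then means $X(0)\le\dots\le X(K)$. Use $V_x=P_{x0}\vee\dots\vee P_{xK}$ in the definitions of $a_x$ and $\mathcal E$. For $1\le j\le K$, put
$$C_{1j}=P_{1j}-P_{1,j-1},\qquad C_{0j}=P_{0,j-1}-P_{0j}.$$

**Result 5:**
With any number of arms and no defiers, Result 1 holds with $H_x(t)=a_x(t)$ in 2c–2e, and with
$$H_x(t)=a_x(t)+1(t<g_x)\sum_{j=1}^K\big(C_{\bar xj}\{\bar x\}-|C_{xj}|\big)^+$$
in 2b. In 2a, the bound (5) is valid and tight.

### 4.5 Estimation of bounds

For an outcome with $n$ ordered levels, (2) can be evaluated in $O(n)$ operations by cumulative sums. This is consistent with the exponential count of Boushehrian et al. (2026), which applies once nested maxima are expanded into a single maximum of linear terms.

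For finite $\mathcal Y$, the bounds in Results 1, 3 and 4 are continuous in the cell probabilities, so sample proportions estimate them consistently. Result 2 needs more care, because the sample version of (3) can be infeasible.

## 5 Comparison of bounds

**Unconfounded missingness with a binary outcome.** Let
$$\Delta=P_{\cdot0}\{0\}P_{\cdot1}\{1\}-P_{\cdot0}\{1\}P_{\cdot1}\{0\}.$$
If $\Delta\ne0$, the equations in (3) have the unique solution
$$w(0)=\frac{P_{\cdot1}\{1\}-P_{\cdot0}\{1\}}{\Delta},\qquad w(1)=\frac{P_{\cdot0}\{0\}-P_{\cdot1}\{0\}}{\Delta}.$$
This is the known shadow variable identification. The bound (4) is then the Balke–Pearl bound for $wP_{xr}$, so missingness does not widen the interval.

If $\Delta=0$, then $P_{\cdot0}$ and $P_{\cdot1}$ are proportional, and hence equal by (3). In that case $\tau=0$, and (4) remains tight although $w$ may not be identified.

The intervals in GSS Results 1 and 8 can therefore always be replaced by points. For example, take 1a with equal allocation, $P_{00}=(0.81,0.05)$ and $P_{11}=(0.54,0.20)$. Their interval is $[0.25,0.33]$, and $\theta=0.30$.

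The lower bound in GSS Result 5 is (5) with $w$ replaced by 1. It is strictly weaker whenever some data are missing and $P_{00}\{0\}$ and $P_{11}\{1\}$ are positive.

**The assignment effect in 2b.** GSS Result 9 applies the bounds for 1b with $R$ in place of $X$, and reports them as tight. They are tight if the recorded treatments are discarded, but they need not be for the full data.

To see this, let $Y$ be binary and $P_{00}\{0\}=P_{01}\{1\}=1/2$, with all other cells zero. These data arise in 2b from two groups of equal size:

- compliers with $(Y(0),Y(1))=(0,1)$, observed only when $Y=0$;
- defiers with $(Y(0),Y(1))=(1,0)$, observed only when $Y=1$.

GSS Result 9 gives $0\le\tau\le1$. In our Result 3, $N=0$ and $e_0=e_1=1/2$, so $\tau=1$.

**The role of the outcome scale.** GSS found that 1b can give narrower bounds than best/worst case imputation. Results 1 and 3 show that the advantage of 1b over 1c, and of 2b over 2c, comes entirely from the gaps $g_x$. It vanishes when $\mathcal Y=[0,1]$.

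**Dichotomization.** One might try applying the binary bounds to each indicator $1(Y>t)$ and integrating over $t$. Two examples on $\mathcal Y=\{0,\tfrac12,1\}$ show that this does not give (2).

In 2c it loses information. If $P_{10}\{\tfrac12\}=P_{11}\{1\}=\tfrac12$ and the other cells are zero, it gives $\theta\ge-\tfrac12$, whereas (2) gives $\theta\ge-\tfrac14$.

In 1b it is invalid, because missingness can depend on the part of $Y$ that was discarded. Suppose everyone has $Y(0)=\tfrac12$ and $Y(1)=0$, and is observed only when $Y=\tfrac12$. The binary bounds then give an effect of 1 on $1(Y=1)$, although that effect is 0.

## 6 Numerical example

The following hypothetical trial follows 2a with no defiers, and has $\pi=(0.5,0.8,0.9)$ on $\mathcal Y=\{0,\tfrac12,1\}$. Entries are population frequencies per 1000, in increasing order of $Y$.

| Arm | $X=0$ | $X=1$ | Missing |
|---|---|---|---|
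| $R=0$ | 250, 240, 90 | 10, 40, 27 | 343 |
| $R=1$ | 20, 40, 9 | 50, 240, 450 | 191 |

Here $\pi$ is not identified. The set $\mathcal W$ consists of
$$w=\big(1.8v,\ (1000-585v)/280,\ v\big),\qquad 1\le v\le16/13 .$$
Under no defiers, the tight bounds are as follows.

| Setting | $\theta$ | $\tau$ |
|---|---|---|
| 2a | $[0.256,\ 0.538]$ | $[0.342,\ 0.421]$ |
| 2b–2e | $[-0.060,\ 0.620]$ | $[-0.001,\ 0.533]$ |

Unconfounded missingness determines the sign of both effects in this example, and the other settings determine neither.

## 7 Discussion

For two arms and a binary treatment, Results 1–3 give the tight bounds for both effects in every diagram of GSS and for every bounded outcome. They also show which assumptions are useful. Excluding an effect of treatment on missingness helps only when an end of the outcome scale is isolated, as long as missingness remains confounded. Excluding that confounding can narrow the bounds greatly, even when the missingness probabilities are not identified.

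Our results concern population distributions, and we have not developed confidence intervals. For continuous outcomes, estimating $V_x$ and $\Lambda_x$ requires smoothing or binning, and $\mathcal E$ remains an infinite-dimensional linear program. We also leave open closed forms for three or more arms when defiers are allowed. For complete binary data, that case was solved by Richardson and Robins (2014).

## References

Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. *JASA* 92, 1171–1176.

Boushehrian, A., Badri, M. R., Akbari, S. and Kiyavash, N. (2026). Fundamental limits and optimal methods for sharp analytical causal bounds in instrumental variable models. arXiv:2604.12802.

Chen, H., Geng, Z. and Zhou, X.-H. (2009). Identifiability and estimation of causal effects in randomized trials with noncompliance and completely nonignorable missing data. *Biometrics* 65, 675–682.

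Chen, H., Simchi-Levi, D. and Xiong, R. (2026). AI-generated measurements for identification and inference with missing data: a weak shadow variable approach. arXiv:2602.16061.

D'Haultfœuille, X. (2010). A new instrumental method for dealing with endogenous selection. *J. Econometrics* 154, 1–15.

Duarte, G., Finkelstein, N., Knox, D., Mummolo, J. and Shpitser, I. (2024). An automated approach to causal inference in discrete settings. *JASA* 119, 1778–1793.

Ford, L. R. and Fulkerson, D. R. (1962). *Flows in Networks*. Princeton University Press.

Gabriel, E. E., Sachs, M. C. and Sjölander, A. (2022). Causal bounds for outcome-dependent sampling in observational studies. *JASA* 117, 939–950.

Gabriel, E. E., Sachs, M. C. and Sjölander, A. (2024). The impact of coarsening an exposure on partial identifiability in instrumental variable settings. arXiv:2401.17735.

Gabriel, E. E., Sjölander, A. and Sachs, M. C. (2020). Nonparametric bounds for causal effects in imperfect randomized experiments. arXiv:2010.05220. Published in *JASA* 118 (2023), 684–692.

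Horowitz, J. L. and Manski, C. F. (2000). Nonparametric analysis of randomized experiments with missing covariate and outcome data. *JASA* 95, 77–84.

Imai, K. (2009). Statistical analysis of randomized experiments with nonignorable missing binary outcomes: an application to a voting experiment. *JRSS C* 58, 83–104.

Kitagawa, T. (2021). The identification region of the potential outcome distributions under instrument independence. *J. Econometrics* 225, 231–253.

Richardson, T. S. and Robins, J. M. (2014). ACE bounds; SEMs with equilibrium conditions. *Statistical Science* 29, 363–366.

Sachs, M. C., Jonzon, G., Sjölander, A. and Gabriel, E. E. (2023). A general method for deriving tight symbolic bounds on causal effects. *J. Comput. Graph. Statist.* 32, 567–576.

Sion, M. (1958). On general minimax theorems. *Pacific J. Math.* 8, 171–176.

Song, Y., Guo, F. R., Chan, K. C. G. and Richardson, T. S. (2024). The categorical instrumental variable model: characterization, partial identification, and statistical inference. arXiv:2405.09510.

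# Supplementary materials

## S1 Common tools

**Profiles.** A subject's profile lists all the values $X(r)$, $O(r)$ and $Y(x)$. The settings restrict profiles as follows.

- In 2b, $Y^r=Y^{r'}$ implies $O(r)=O(r')$.
- In 2c, $X(r)=X(r')$ implies $O(r)=O(r')$.
- In 2d and 2e there is no restriction.

Conversely, any distribution of profiles obeying the restriction defines a model. Take $U$ to be the profile and set $O=O(R)$. The restrictions say exactly that $O$ can be written as a function of $(Y,U)$ or of $(X,U)$. This holds for any finite numbers of arms and treatments.

**Two inequalities.** With two arms and any finite treatment set, let $\nu_x(B)=p\{W_0=W_1\in\{x\}\times B\}$. Then $\nu_x\le\Lambda_x$. Two records of one subject that show the same treatment are equal, so inclusion–exclusion gives
$$p\{Y(x)\in B\}\ge p\{Y(x)\text{ is revealed and in }B\}=V_x(B)+(\Lambda_x-\nu_x)(B). \tag{S1}$$
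A subject counted in $\nu_z$ reveals no potential outcome other than $Y(z)$. Hence
$$|V_x|+\sum_{z\ne x}|\nu_z|\le1. \tag{S2}$$

**Pairing.** Let $X$ be binary, and let $\mu_0,\mu_1$ be finite measures on $\mathcal Y$. We form a group of mass $\max(|\mu_0|,|\mu_1|)$ whose members change treatment with the arm, and whose observed outcomes under treatment $x$ have measure $\mu_x$.

Suppose $|\mu_{\bar x}|\ge|\mu_x|$. Choose a part of $\mu_{\bar x}$ of mass $|\mu_x|$ containing as much as possible of the atom at $\bar x$. Couple it independently with $\mu_x$; these subjects are observed under both treatments. The rest of $\mu_{\bar x}$ goes to subjects observed only under $\bar x$.

Call a member *$x$-exceptional* if the record is $(\bar x,\bar x)$ under treatment $\bar x$ and missing under $x$. Whichever measure is larger, the $x$-exceptional mass is
$$(\mu_{\bar x}\{\bar x\}-|\mu_x|)^+. \tag{S3}$$

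**Filling.** Set each unrevealed $Y(x)$ to $\bar x$. In a paired group this obeys the restriction of 2c, and violates that of 2b only for exceptional subjects.

In 2b, give the $x$-exceptional subjects the value $Y(x)=y_x$ instead. Here $y_x\in\mathcal Y\setminus\{\bar x\}$ is chosen with $s_x(y_x)=g_x$ if $g_x>0$, and with $s_x(y_x)\le\varepsilon$ if $g_x=0$. The restriction of 2b then holds.

## S2 Derivation of Result 1 with defiers allowed

The other rows of Result 1 are the case $K=1$ of Section S3. In all cases (2) follows by integrating (1), letting $\varepsilon\to0$ where needed.

### Validity

Take $B=\{s_x>t\}$ in (S1). Since $\nu_x\le\Lambda_x$, this gives the bound $a_x(t)$. Since $\nu_x(B)\le1-|V_{\bar x}|$ by (S2), it also gives $b_x(t)$.

In 2b, fix $r$. Let $F$ be the event that $W_r=(\bar x,\bar x)$ or that $W_r=(x,y)$ with $y\ne\bar x$. On $F\cap\{Y(x)=\bar x\}$ the first alternative holds. Both potential outcomes then equal $\bar x$ and $O(r)=1$, so the subject is also observed in arm $\bar r$, with outcome $\bar x$. Therefore
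$$p\{Y(x)\ne\bar x\}\ge p(F)-P_{\cdot\bar r}\{\bar x\}.$$
Maximizing over $r$ gives $c_x$. For $t<g_x$, the event on the left is $\{s_x(Y(x))>t\}$.

### A family of compatible models

The construction needs only $|P_{\cdot r}|\le1$ and $|V_x|\le1$, and the latter holds by (S2). Put $k_x=|V_{\bar x}|+|\Lambda_x|-1$. The definitions give, for both $r$,
$$k_x\le|\Lambda_x|,\qquad k_0+k_1=-m_0-m_1\le0,\qquad -k_{\bar x}=m_r+|D_{\bar xr}|-|D_{x\bar r}|. \tag{S4}$$
Choose numbers $u_x\le|\Lambda_x|$ with
$$k_x^+\le u_x\le(-k_{\bar x})^+. \tag{S5}$$
Let $\rho_x\le\Lambda_x$ be the part of mass $u_x$ with the lowest scores $s_x$, splitting an atom if necessary. Form the following groups.

1. For each $x$, subjects who take $x$ and are observed in both arms, with outcome measure $\Lambda_x-\rho_x$.
2. For each $r$, subjects who take treatment 1 in arm $r$ and treatment 0 in arm $\bar r$, obtained by pairing $D_{1r}+\rho_1$ with $D_{0\bar r}+\rho_0$.

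Their total mass is
$$\sum_x(|\Lambda_x|-u_x)+\sum_r\max(|D_{1r}|+u_1,\ |D_{0\bar r}|+u_0).$$
Expanding the maxima shows that this is the largest of the four numbers $|P_{\cdot r}|$ and $1+k_x+u_{\bar x}-u_x$. By (S5), $u_x-u_{\bar x}\ge k_x^+-(-k_x)^+=k_x$. The total mass is therefore at most 1.

Give the remaining mass to compliers who are never observed, and apply the filling rule. The model reproduces each $P_{xr}$, and the revealed values of $Y(x)$ have measure $V_x+\rho_x$. Thus
$$p\{s_x(Y(x))>t\}=a_x(t)+\big(u_x-\Lambda_x\{s_x\le t\}\big)^++n_x1\{t<s_x(y_x)\}. \tag{S6}$$
The last term is absent in 2c–2e. In 2b, (S3) gives
$$n_x=\sum_r\big(D_{\bar xr}\{\bar x\}+\rho_{\bar x}\{\bar x\}-|D_{x\bar r}|-u_x\big)^+ .$$

### Tightness in 2c–2e

Take $u_x=k_x^+$, which is allowed by (S4). We have
$$b_x(t)-a_x(t)=k_x-\Lambda_x\{s_x\le t\}, \tag{S7}$$
so (S6) equals $\max\{a_x(t),b_x(t)\}$.

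### Tightness in 2b

Put
$$\lambda_x=\Lambda_x\{\bar x\},\qquad h_x=\max_r\big[P_{\bar xr}\{\bar x\}-P_{\bar x\bar r}\{\bar x\}-|D_{x\bar r}|\big].$$
Substituting $P_{xr}=V_x-D_{x\bar r}$ and $P_{x\bar r}\{\bar x\}=\lambda_x+D_{x\bar r}\{\bar x\}$ into $c_x$ gives
$$c_x-a_x(0)=h_x-\lambda_x. \tag{S8}$$
By (S4), $h_x\le-k_{\bar x}$. Hence
$$u_x=\max\{0,\ k_x,\ \min(h_x,\lambda_x)\}$$
satisfies (S5) and is at most $|\Lambda_x|$.

We claim that $n_x=(h_x-u_x)^+$. If $\rho_{\bar x}\{\bar x\}=0$, this holds because $D_{\bar xr}\{\bar x\}=(P_{\bar xr}\{\bar x\}-P_{\bar x\bar r}\{\bar x\})^+$ is positive for at most one $r$.

Otherwise $\rho_{\bar x}$ charges a point of positive score. Then $u_{\bar x}>\lambda_{\bar x}$, which forces $u_{\bar x}=k_{\bar x}>0$. By (S4), $|D_{\bar xr}|+u_{\bar x}\le|D_{x\bar r}|$ for both $r$, so $n_x=0$. Also $h_x\le-k_{\bar x}<0$, and the claim follows.

For $t<g_x$, the excess of (S6) over $a_x(t)=a_x(0)$ is now
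$$(u_x-\lambda_x)^++(h_x-u_x)^+=\{\max(k_x,h_x)-\lambda_x\}^+ .$$
The equality is checked in three cases.

- If $k_x\ge\lambda_x$, then $u_x=k_x$.
- If $k_x<\lambda_x\le h_x$, then $u_x=\lambda_x$.
- If $k_x<\lambda_x$ and $h_x<\lambda_x$, then $h_x\le u_x\le\lambda_x$, and both sides vanish.

By (S7) and (S8), (S6) therefore equals $\max\{a_x(t),b_x(t),c_x\}$.

For $t\ge s_x(y_x)$, the last term of (S6) vanishes. Since $\Lambda_x\{s_x\le t\}\ge\lambda_x$, the middle term is $(k_x-\Lambda_x\{s_x\le t\})^+$. So (S6) equals $\max\{a_x(t),b_x(t)\}$. ∎

## S3 Derivation of Result 5 in 2b–2e

Let $S_0$ be the always-takers and $S_{K+1}$ the never-takers. For $1\le j\le K$, let $S_j$ be the subjects with $X(j-1)=0$ and $X(j)=1$. In every model, the measure of the revealed values of $Y(x)$ dominates each $P_{xr}$, and hence $V_x$. This proves that $a_x(t)$ is valid.

### Settings 2b and 2c

A subject's record depends on the arm only through the treatment taken. So the observed outcomes of $S_j$ under treatment $x$ have measure $C_{xj}\ge0$. Those of $S_0$ and $S_{K+1}$ have measures $P_{10}$ and $P_{0K}$. Consequently
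$$|P_{10}|+|P_{0K}|+\sum_{j=1}^K\max(|C_{0j}|,|C_{1j}|)\le1. \tag{S9}$$

Within $S_j$, a mass of at least $(C_{\bar xj}\{\bar x\}-|C_{xj}|)^+$ has record $(\bar x,\bar x)$ under $\bar x$ and is missing under $x$. For these subjects $Y(x)$ is unrevealed, and in 2b it must differ from $\bar x$. This proves that the additional term in 2b is valid.

For tightness, take observed always-takers with measure $P_{10}$ and observed never-takers with measure $P_{0K}$. Form $S_j$ by pairing $C_{0j}$ with $C_{1j}$. By (S9), the population can be completed with never-observed members of $S_1$. Apply the filling rule.

This model reproduces the data. The revealed measures are $P_{1K}=V_1$ and $P_{00}=V_0$, and (S3) gives exactly the stated exceptional masses.

When $K=1$ we have $C_{x1}=D_{xx}$, which gives $d_x$. Under perfect compliance $P_{10}=P_{01}=0$, so the constructed model contains only compliers. This covers 1b and 1c.

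### Settings 2d and 2e

Start from any compatible model without defiers. Let $F_r(B)=p\{X(r)=1,Y(1)\in B\}$ and $F_r'=F_r\wedge V_1$, with $F_{-1}=F'_{-1}=0$. The measures $F_r$ increase with $r$, and $F_r\ge P_{1r}$. Hence
$$F'_r\ge P_{1r},\qquad F'_K=V_1,\qquad 0\le F'_j-F'_{j-1}\le F_j-F_{j-1}.$$
The last measure has mass $p(S_j)$.

Keep the sizes of the strata. In $S_j$, for $j\le K$, give $Y(1)$ the measure $F'_j-F'_{j-1}$ and put the remaining mass at 0. In $S_{K+1}$ put $Y(1)=0$. Construct $Y(0)$ in the same way, with the arms in reverse order and the remaining mass at 1. Make $Y(0)$ and $Y(1)$ independent within strata.

The distribution of $Y(x)$ is now $V_x$ plus an atom at $\bar x$. The new measure $Q_{xr}(B)=p\{X(r)=x,Y(x)\in B\}$ dominates $P_{xr}$. For a subject with $X(r)=x$ and $Y(x)=y$, set $O(r)=1$ with probability $(dP_{xr}/dQ_{xr})(y)$. This reproduces the data and attains $a_x(t)$ for both $x$ and all $t$. ∎

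## S4 Derivation of Result 2, and of Result 5 in 2a

### The possible weights

In a compatible model, $w=1/\pi$ gives the complete-data measures $wP_{xr}$. They have total mass 1 in each arm, and (S2) applied to them gives $\int w\,dV_x\le1$. So $w\in\mathcal W$.

Conversely, let $w\in\mathcal W$. The construction of Section S2 applies to $wP_{xr}$ and gives a model with no missing data. Observing each subject independently with probability $1/w(Y)$ then gives a compatible model in 2a.

Under no defiers, with any number of arms, $C_{xj}\ge0$ because 2a is a special case of 2b. Then $V_1=P_{1K}$ and $V_0=P_{00}$, so the equations in (3) imply the inequalities. The equations also give $|wC_{0j}|=|wC_{1j}|$, so (S9) holds with equality for $wP_{xr}$. The first construction of Section S3 therefore applies to every $w\in\mathcal W$.

For fixed $w$, the tight bound for $\theta$ under no defiers or perfect compliance is thus $\int w\,d(s_0V_0+s_1V_1)-1$. In every case $\tau=\int w\,d(s_0P_{\cdot0}+s_1P_{\cdot1})-1$. Taking infima over $w$ proves (5) and (6).

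### The bound with defiers

For $u\ge0$, define
$$\beta_x(u)=\int w\,dV_{\bar x}+\int_{\{s_x>u\}}w\,d\Lambda_x-1 .$$
By Section S2, the smallest value of $\theta+1$ for fixed $w\in\mathcal W$ is
$$J(w)=\int w\,d(s_0V_0+s_1V_1)+\sum_x\int_0^1\beta_x(u)^+du .$$

For real $t$, put $G(w,t)=\int w\,d\mu_{x,|t|}-|t|$, where $x=1$ if $t\ge0$ and $x=0$ otherwise. Then
$$G(w,t)=G(w,0)+\int_0^{|t|}\beta_x(u)\,du .$$
Each $\beta_x$ is nonincreasing, and the equations in (3) give $\beta_0(0)+\beta_1(0)\le0$. So $G$ is concave in $t$, and at most one of the $\beta_x$ is ever positive. It follows that $J(w)=\max_{|t|\le1}G(w,t)$.

We use the minimax theorem of Sion (1958) in the following form. Let a function on a product of two convex subsets of topological vector spaces be continuous and convex in the first argument, and continuous and concave in the second. If one of the sets is compact, the infimum over the first argument and the supremum over the second can be interchanged.

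Here $G$ is affine and continuous in $w\in L^1(P_{\cdot0}+P_{\cdot1})$, and $[-1,1]$ is compact. Hence
$$\inf_{w\in\mathcal W}J(w)=\sup_{|t|\le1}\inf_{w\in\mathcal W}G(w,t),$$
which is (4).

### Finite outcome spaces

Let $\mathcal W^\circ$ be the set of weights $w\ge1$, on the outcome values observed with positive probability, that satisfy the equations in (3). It is a compact polytope.

For $u\ge1$ we have $\beta_x(u)=\int w\,dV_{\bar x}-1$. So $\sup_{t\in\mathbb R}G(w,t)$ equals $J(w)$ on $\mathcal W$ and is infinite on $\mathcal W^\circ\setminus\mathcal W$. Sion's theorem, now with $\mathcal W^\circ$ as the compact set, gives
$$\inf_{w\in\mathcal W}J(w)=\sup_{t\in\mathbb R}\min_{w\in\mathcal W^\circ}G(w,t).$$
The inner problem is a linear program in $w-1\ge0$ with two equations. It has an optimal solution with at most two nonzero coordinates, which gives $\mathcal E^\circ$. Under no defiers, $\mathcal W^\circ=\mathcal W$ as shown above. ∎

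## S5 Derivation of Result 3

In every compatible model,
$$\tau-N=\sum_rE\big[s_r(Y^r)1\{O(r)=0\}\big]\ge0 .$$

### The entries equal to $N$

Use the models for 2c from Section S2, or from Section S3 under no defiers. In these models, anyone missing in either arm has $X(0)\ne X(1)$. Each missing $Y^r$ is therefore a separate unrevealed potential outcome and can be reset to $\bar r$. This gives $\tau=N$. The profiles are also allowed in 2d and 2e.

### Setting 2b with no defiers

By Section S3, compliers of mass at least $d_r$ are missing in arm $r$ and have $Y^r\ne\bar r$. This proves validity.

In the model constructed there, all missing subjects are compliers. Their missing scores in arm $r$ are zero, except for a mass $d_r$ with score $s_r(y_r)$. This proves tightness.

### Settings 2d and 2e with no defiers

Here $X(\bar r)=r$ implies $X(r)=r$. The measure of $Y^r$ on $\{X(r)=r\}$ thus dominates both $P_{rr}$ and $P_{r\bar r}$. So the distribution of $Y^r$ dominates
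$$V_r+P_{\bar rr}=P_{\cdot r}+D_{r\bar r}.$$
This proves validity, and shows that $|V_r|+|P_{\bar rr}|\le1$.

For tightness, form the following groups.

1. For each $x$, subjects who always take $x$ and are observed in both arms, with measure $\Lambda_x$.
2. For each $x$, subjects who always take $x$ and are observed only in arm $\bar x$, with measure $D_{x\bar x}$.
3. Compliers obtained by pairing $D_{00}$ with $D_{11}$.

The total mass is $\max_r(|V_r|+|P_{\bar rr}|)\le1$. Complete the population with never-observed compliers, and set each missing $Y^r$ of a complier to $\bar r$. Only the second group contributes to $\tau-N$, and it contributes $\sum_r\int s_r\,dD_{r\bar r}$.

### Setting 2b with defiers

Let $q_r$ be the mass of subjects who are observed with outcome $\bar r$ in arm $\bar r$ and are missing in arm $r$. They have $Y^r\ne\bar r$, so $\tau-N\ge\sum_rg_rq_r$.

Clearly $q_r\ge P_{\cdot\bar r}\{\bar r\}-|P_{\cdot r}|$. A subject with $W_{\bar r}=(x,\bar r)$ who is observed in arm $r$ either has the same record there or takes $\bar x$. Hence $q_r\ge P_{x\bar r}\{\bar r\}-P_{xr}\{\bar r\}-|P_{\bar xr}|$. Thus $q_r\ge e_r$, which proves validity.

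For tightness we use finite bipartite graphs with nonnegative node capacities. A *matching* is a set of nonnegative edge weights whose sum at each node, its load, is at most the capacity. We need three facts from Ford and Fulkerson (1962, Chapters I and II).

- **(F1)** For a set $T$ of nodes on one side, the least possible unused capacity in $T$ is the maximum, over $S\subseteq T$, of the capacity of $S$ minus the capacity of its neighbours. This is the max-flow min-cut theorem.
- **(F2)** Given two matchings, there is a matching whose loads are at least those of the first on one side and at least those of the second on the other side. This is the symmetric supply–demand theorem.
- **(F3)** Any matching can be replaced by one of maximum total weight without lowering any load. Indeed, a heaviest matching with at least the given loads has no augmenting path.

Split each $P_{xr}$ into four pieces: its atom at 0, its atom at 1, the restriction of $\Lambda_x$ to $(0,1)$, and the restriction of $D_{xr}$ to $(0,1)$. The pieces are the nodes on side $r$, with their masses as capacities. Join nodes on opposite sides if their treatments differ. Also join them if they have the same treatment and are the same one of the first three kinds of piece.

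In a compatible model, the subjects observed in both arms have mass at least $|P_{\cdot0}|+|P_{\cdot1}|-1$. They define a matching of the same weight. To see this, put $\nu_x\le\Lambda_x$ on the same-treatment edges. The subjects who change treatment fit into the remaining capacities, because all edges between different treatments are present.

Let $T_r$ consist of the two atoms at $\bar r$ on side $\bar r$. By (F1), the least unused capacity in $T_r$ is exactly $e_r$. The sets $T_0$ and $T_1$ lie on opposite sides. By (F2) and (F3), a single matching leaves at most $e_r$ unused in $T_r$ for both $r$ and has total weight $f\ge|P_{\cdot0}|+|P_{\cdot1}|-1$.

Turn each edge weight into a group observed in both arms, with outcomes drawn from the two normalized pieces. Draw them independently if the treatments differ. If the treatments agree, the normalized pieces coincide, and we use one draw for both arms. Turn each unused capacity into a group that is observed in that arm only and takes the other treatment in the other arm.

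These groups reproduce the data and have mass $|P_{\cdot0}|+|P_{\cdot1}|-f\le1$. Complete the population with never-observed compliers.

Set a missing $Y^r$ to $y_r$ if the outcome $\bar r$ is observed in the other arm, and to $\bar r$ otherwise. Potential outcomes used in neither arm may take any value. The profiles obey the restriction of 2b, and $\tau-N\le\sum_re_rs_r(y_r)$. Letting $\varepsilon\to0$ where needed proves tightness. ∎

## S6 Derivation of Result 4

Put $\kappa_x=|V_x|+\sum_{z\ne x}|\Lambda_z|-1$. For $x\ne x'$,
$$\kappa_x+\kappa_{x'}\le\sum_z(|V_z|+|\Lambda_z|)-2=|P_{\cdot0}|+|P_{\cdot1}|-2\le0 .$$
So at most one $\kappa_x$ is positive, and at most one $x$ contributes to the second sum in (7).

### Validity

By (S1),
$$\psi\ge\sum_x\int s_x\,dV_x+\int_0^\infty\sum_z(\Lambda_z-\nu_z)\{s_z>t\}\,dt .$$
The last integrand is nonnegative. By (S2), it is also at least $|V_x|+\sum_{z\ne x}\Lambda_z\{s_z>t\}-1$ for each $x$. This proves (7).

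### Tightness in 2c–2e

If no $\kappa_x$ is positive, put $\rho_x=0$ for all $x$. Otherwise let $\kappa_{x^*}>0$ and put $\rho_{x^*}=0$. From the measures $\Lambda_z$, $z\ne x^*$, select parts $\rho_z$ of combined mass $\kappa_{x^*}$, taking the lowest scores first. This is possible because $|V_{x^*}|\le1$. In both cases, $\sum_z\int s_z\,d\rho_z$ equals the second sum in (7).

For each $x$, let subjects with outcome measure $\Lambda_x-\rho_x$ take $x$ and be observed in both arms. The remaining mass is $M=1-\sum_x|\Lambda_x-\rho_x|$. In arm $r$ it must be divided into a missing class of mass $m_r$ and treatment classes with measures $E_{xr}=D_{xr}+\rho_x$. Direct calculation gives
$$|E_{x0}|+|E_{x1}|-M=\kappa_x+|\rho_x|-\sum_{z\ne x}|\rho_z| .$$

This quantity is nonpositive for every $x$. That is immediate if no $\kappa_x$ is positive. Otherwise it is zero at $x^*$, and the other cases follow from $\sum_x(|E_{x0}|+|E_{x1}|)\le2M$.

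Join every class in arm 0 to every class in arm 1, except that no treatment class is joined to itself. A nonempty set of classes is adjacent to the whole other side unless it is a single treatment class $x$. For that class we have just shown $|E_{x0}|\le M-|E_{x1}|$. By (F1), the classes can be matched completely.

Draw outcomes independently within each matched pair of classes. A subject missing in exactly one arm takes there a treatment different from the recorded one. Give each unrevealed $Y(x)$ a value of score zero. The profiles obey the restriction of 2c and reproduce the data. The revealed values of $Y(x)$ have measure $V_x+\rho_x$, so (7) is attained.

### Tightness for $\theta$ in 2b

Suppose there are at least three treatments. Only subjects observed in exactly one arm can violate the restriction of 2b. Let such a subject have record $(x,y)$.

If $x\in\{0,1\}$, let the subject take a treatment outside $\{0,1\}$ in the missing arm, with any outcome other than $y$. If $x\notin\{0,1\}$, then $Y(0)=1$ and $Y(1)=0$ are both unrevealed. One of them differs from $y$, and we let the subject take that treatment in the missing arm.

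In both cases the outcomes in the two arms differ, and neither the records nor $\theta$ change. ∎
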